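\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathrm{M}_1(\T)}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\KL}[2]{KL(#1\,\|\,#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of monotonicity and convergence\\ for the $(\alpha,\Gamma)$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Daudel, Douc and Portier that the
$(\alpha,\Gamma)$-descent strictly decreases the $\alpha$-divergence away from its fixed points.
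After a change of variable, their condition on $\Gamma$ says that every weight moves towards a
target without overshooting it. The theorem, with its equality case, then follows from one use of
Jensen's inequality, for all real $\alpha$ at once. The same computation yields their second main
result, the $O(1/N)$ convergence rate. We show that the constant stated in that result requires a
normalisation of $\Gamma$, and we prove a bound which requires none and implies theirs whenever
$\inf\Gamma\leq1$.
\end{abstract}

\section{Introduction}

Variational Inference replaces an intractable posterior density by its best approximation in a
tractable family. Daudel, Douc and Portier \cite{DDP} take this family to consist of the mixtures
$\int_\T\mu(\rmd\theta)k(\theta,\cdot)$, and minimise an $\alpha$-divergence over $\mu$. Their
$(\alpha,\Gamma)$-descent reweights $\mu$ by a function $\Gamma$ of the gradient, and includes
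the Entropic Mirror Descent and the Power Descent. They single out two main results: a
monotonicity theorem \cite[Theorem~1]{DDP} and an $O(1/N)$ rate built on it
\cite[Theorem~2]{DDP}. (Statements and numbering are those of the arXiv version.)

In \cite{DDP}, Jensen's inequality and a tangent inequality bound the decrease of the objective
from below by a double integral. Two separate computations, for $\alpha=1$ and $\alpha\neq1$,
turn this integral into a covariance of monotone functions. For the rate, each case is taken up
again and symmetrised to produce a variance, which is then compared with the logarithm of the
normalising constant.

We know of no other proof for general $(\alpha,\Gamma)$. Related work goes in three directions.
(i)~The Power Descent is studied further in \cite{DD}, which builds on the monotonicity theorem,
and in \cite{DDR}, which also updates the mixture components when $\alpha\in[0,1)$ and allows
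larger learning rates when $\alpha<0$.
(ii)~Relative smoothness \cite{BBT,LFN} gives $O(1/N)$ rates for Mirror Descent, also on spaces of
measures \cite{AKL}.
(iii)~Jensen's inequality is the classical way to separate the coordinates of a multiplicative
update \cite{DP,LS}, and is applied to the $\alpha$-divergence in \cite{CLKC}. Closest in spirit
to our argument, F\'evotte and Idier \cite[Section~4.2]{FI} reduce such a bound, for an
unnormalised $\beta$-divergence update, to scalar functions which the update decreases without
minimising them.

We keep the Jensen step of \cite{DDP} and replace the rest by one observation: on the right scale,
the update of each weight lies between its current value and a level common to all weights. This
removes the case distinction on $\alpha$, the covariance inequality and the symmetrisation. The
paper is arranged as follows:
\begin{itemize}[wide=0pt,labelindent=\parindent]
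\item In Section~\ref{sec:problem}, we fix the notation and the objective function.
\item In Section~\ref{sec:descent}, we recall the algorithm, make the above observation precise
(Lemma~\ref{lem:between}) and deduce the monotonicity theorem exactly as it is stated in
\cite{DDP} (Theorem~\ref{thm:mono}). We then obtain the rate (Theorem~\ref{thm:rate}) and explain
why its constant has to be amended (Example~\ref{ex:scale}).
\end{itemize}
No result of the cited papers is used in the proofs.

\section{Formulation of the optimisation problem}
\label{sec:problem}

\subsection{The $\alpha$-divergence}

Fix $\alpha\in\mathbb R$, which we omit from the notation. The $\alpha$-divergence is generated by
the non-negative, strictly convex function $f$ on $(0,\infty)$ determined by
\[
f(1)=f'(1)=0\;,\qquad f''(s)=s^{\alpha-2}\;.
\]
Thus $f'(s)=(s^{\alpha-1}-1)/(\alpha-1)$, read as $\log s$ when $\alpha=1$. For all $s,t>0$,
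\begin{equation}\label{eq:f}
(\alpha-1)f'(s)+1=s^{\alpha-1}\qquad\text{and}\qquad f'(ts)=t^{\alpha-1}f'(s)+f'(t)\;.
\end{equation}

\subsection{Variational Inference over mixing measures}

Let $\nu$ be a $\sigma$-finite measure on a measurable space $\Y$, and let $\M$ be the set of
probability measures on a measurable space $\T$. Let $k$ be a measurable function on $\T\times\Y$
such that each $k(\theta,\cdot)$ is a probability density with respect to $\nu$, and let $p$ be a
measurable function on $\Y$, typically an unnormalised posterior density.
\begin{itemize}[leftmargin=3em]
\item[\textsf{(A1)}] The functions $k$ and $p$ are positive, and $p$ is $\nu$-integrable.
\end{itemize}
Writing $\mu(h)=\int_\T h\,\rmd\mu$ and $\mu k(y)=\mu(k(\cdot,y))$, we seek to minimise
\[
\Psi(\mu)=\int_\Y f\left(\frac{\mu k(y)}{p(y)}\right)p(y)\,\nu(\rmd y)\in[0,\infty]\;,
\qquad\mu\in\M\;.
\]

\section{The $(\alpha,\Gamma)$-descent}
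\label{sec:descent}

\subsection{The iterative algorithm}

Given $\kappa\in\mathbb R$ and a positive function $\Gamma$, one step of the algorithm maps $\mu$
to $\I(\mu)$, where
\[
b_\mu(\theta)=\int_\Y k(\theta,y)f'\left(\frac{\mu k(y)}{p(y)}\right)\nu(\rmd y)\;,\qquad
\I(\mu)(\rmd\theta)=\frac{\Gamma(b_\mu(\theta)+\kappa)}{\mu(\Gamma(b_\mu+\kappa))}\,
\mu(\rmd\theta)\;.
\]
As in \cite{DDP}, the integrals $b_\mu(\theta)$ are taken to be finite, and $\Gamma$ is defined on
an interval $\Dom\subseteq\mathbb R$ containing all the values $b_\mu(\theta)+\kappa$. The step
makes sense as soon as
\begin{equation}\label{eq:Z}
Z:=\mu(\Gamma(b_\mu+\kappa))<\infty\;.
\end{equation}
The condition placed on $\Gamma$ in \cite{DDP} is the following.
\begin{itemize}[leftmargin=3em]
\item[\textsf{(A2)}] On $\Dom$, the function $\Gamma$ is positive, decreasing and of class $C^1$,
and
\[
[(\alpha-1)(v-\kappa)+1]\,(\log\Gamma)'(v)\geq-1\;.
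\]
\end{itemize}

\subsection{Monotonicity}
\label{sec:mono}

Fix $\mu\in\M$ satisfying \eqref{eq:Z}. Write $b=b_\mu$ and $u=\mu k/p$, and let
$g=\Gamma(b+\kappa)/Z$ be the density of $\I(\mu)$ with respect to $\mu$. Since $b(\theta)$ is an
average of values of $f'$, it belongs to the interval $f'((0,\infty))$. We may therefore define
$r(\theta)>0$ by
\[
f'(r(\theta))=b(\theta)\;.
\]
This is the power mean of order $\alpha-1$ of the ratio $u$ under $k(\theta,\cdot)$. Like every
power mean it is homogeneous: by \eqref{eq:f}, $f'(ts)$ is an affine function of $f'(s)$, so
\begin{equation}\label{eq:hom}
\int_\Y k(\theta,y)f'(t\,u(y))\,\nu(\rmd y)=f'(t\,r(\theta))\;,\qquad t>0\;.
\end{equation}
Our key observation is that multiplication by $g$ moves $r$ towards a constant, and never past it.

\begin{lemma}\label{lem:between}
Assume \textsf{\textup{(A1)}}, \textsf{\textup{(A2)}} and \eqref{eq:Z}. There is a constant
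$\rho>0$ with $\Gamma(f'(\rho)+\kappa)=Z$, and $g(\theta)r(\theta)$ lies between $r(\theta)$ and
$\rho$ for every $\theta\in\T$.
\end{lemma}

\begin{proof}
Set $G(s)=\Gamma(f'(s)+\kappa)$ on the interval $S=\{s>0: f'(s)+\kappa\in\Dom\}$. By \eqref{eq:f}
and \textsf{(A2)},
\begin{equation}\label{eq:G}
s\,(\log G)'(s)=s^{\alpha-1}(\log\Gamma)'(f'(s)+\kappa)\in[-1,0]\;,
\end{equation}
so $G(s)$ is non-increasing and $sG(s)$ is non-decreasing. The average $Z=\mu(G(r))$ belongs to
the interval $G(S)$. Hence $Z=G(\rho)$ for some $\rho\in S$, and $g=G(r)/G(\rho)$. Where
$r\geq\rho$, the two monotonicity properties give $r\geq gr\geq\rho$. Where $r\leq\rho$, they give
$r\leq gr\leq\rho$.
\end{proof}

The first main theorem of \cite{DDP} now follows.

\begin{thm}\label{thm:mono}
Assume \textsf{\textup{(A1)}} and \textsf{\textup{(A2)}}. If $\mu\in\M$ satisfies \eqref{eq:Z} and
$\Psi(\mu)<\infty$, then
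\begin{enumerate}[label=(\roman*)]
\item $\Psi(\I(\mu))\leq\Psi(\mu)$;
\item equality holds if and only if $\I(\mu)=\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the oriented integral
\[
A(\theta)=\int_{g(\theta)}^1\big[f'(t\,r(\theta))-f'(\rho)\big]\,\rmd t\;.
\]
By Lemma~\ref{lem:between}, the integrand is positive on $(g,1)$ when $g<1$, and negative on
$(1,g)$ when $g>1$. So $A\geq0$, and $A$ vanishes only where $g=1$. Both assertions thus follow from
\begin{equation}\label{eq:descent}
\Psi(\I(\mu))+\mu(A)\leq\Psi(\mu)\;.
\end{equation}
To prove \eqref{eq:descent}, set
\[
F(\theta,t)=\int_\Y k(\theta,y)\,\frac{f(t\,u(y))}{u(y)}\,\nu(\rmd y)\in[0,\infty]\;.
\]
Then $\Psi(\mu)=\mu(F(\cdot,1))$. Moreover, $\I(\mu)k(y)/p(y)$ is the mean of $g(\theta)u(y)$
under the probability measure $\mu(\rmd\theta)k(\theta,y)/\mu k(y)$, so Jensen's inequality gives
$\Psi(\I(\mu))\leq\mu(F(\cdot,g))$. Finally, integrating \eqref{eq:hom} in $t$ from $1$ to
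$g(\theta)$ (Fubini's theorem applies by \eqref{eq:f}) gives
\[
F(\cdot,g)+A=F(\cdot,1)+f'(\rho)\,(g-1)\;.
\]
Both terms on the left are non-negative, and the right-hand side has $\mu$-integral $\Psi(\mu)$
because $\mu(g)=1$. This proves \eqref{eq:descent}.
\end{proof}

\textbf{The usual choices of $\Gamma$.} Take $\kappa=0$. The Power Descent
$\Gamma(v)=[(\alpha-1)v+1]^{\eta/(1-\alpha)}$ for $\alpha\neq1$ and the Entropic Mirror Descent
$\Gamma(v)=e^{-\eta v}$ for $\alpha=1$ both have $G(s)=s^{-\eta}$. Then $gr=r^{1-\eta}\rho^{\eta}$,
which accounts for the range $\eta\in(0,1]$ found in \cite{DDP}.

\subsection{Convergence}

We turn to the iterates $\mu_{n+1}=\I(\mu_n)$, $n\geq1$. Put $\phi=-\log\Gamma$. The additional
assumption and the constants of \cite{DDP} are as follows, all infima being over $\Dom$.
\begin{itemize}[leftmargin=3em]
\item[\textsf{(A3)}] The derivative $\Gamma'$ is $L$-Lipschitz, and $\phi$ is concave and
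increasing.
\end{itemize}
\[
L_1=\inf_v\big\{1-[(\alpha-1)(v-\kappa)+1]\phi'(v)\big\}\times\inf(-\Gamma')\;,\qquad
L_2^{-1}=\inf\phi'\;,\qquad L_3^{-1}=\inf\Gamma\;.
\]

\begin{thm}\label{thm:rate}
Assume \textsf{\textup{(A1)}}--\textsf{\textup{(A3)}}, $L_2<\infty$ and
$0<\inf\Gamma\leq\sup\Gamma<\infty$. Let $\mu_1\in\M$ satisfy $\Psi(\mu_1)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item All the iterates are well-defined, and $\Psi(\mu_n)$ is non-increasing in $n$.
\item Let $\mu^\star$ minimise $\Psi$ among the probability measures dominated by $\mu_1$, and set
$\Delta_n=\Psi(\mu_n)-\Psi(\mu^\star)$. For every $N\geq1$,
\begin{equation}\label{eq:rate}
\Delta_N\leq\frac{L_2}{N}\Big[\KL{\mu^\star}{\mu_1}+LL_2L_3\,\Delta_1\Big]\;.
\end{equation}
\item We have $L_1L_2\leq\inf\Gamma$. In particular, if $L_1>0$ and $\inf\Gamma\leq1$, then
\begin{equation}\label{eq:old}
\Delta_N\leq\frac{L_2}{N}\Big[\KL{\mu^\star}{\mu_1}+L\frac{L_3}{L_1}\,\Delta_1\Big]\;.
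\end{equation}
\end{enumerate}
\end{thm}

The proof, given in Appendix~\ref{app:rate}, bounds the area $A$ from below by that of a triangle.
The hypotheses are implied by those of \cite[Theorem~2]{DDP}, since the conditions $L_1>0$ and
$\sup\Gamma<\infty$ assumed there force $L_2<\infty$.

In \cite{DDP}, the bound \eqref{eq:old} is stated without the condition $\inf\Gamma\leq1$. This
condition excludes no algorithm, because replacing $\Gamma$ by $a\Gamma$ with $a>0$ changes neither
the iterates nor \eqref{eq:rate}. However, this replacement divides $LL_3/L_1$ by $a$. The
dependence on $a$ arises in \cite[Appendix~A.1]{DDP}, where $\Gamma$ takes the place of
$\Gamma/Z$, and it makes some normalisation necessary.

\begin{ex}[The need for a normalisation]\label{ex:scale}
For every $N\geq1$, there is a problem with $\alpha=1$ and $\T=\Y=\{1,2\}$ which satisfies all the
hypotheses of \textup{\cite[Theorem~2]{DDP}} and violates \eqref{eq:old}
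(see Appendix~\ref{app:scale}).
\end{ex}

The explicit rate in \cite[Example~3]{DDP} is derived with $\inf\Gamma>1$. It is nevertheless
correct, as our proof also gives the following stronger bound, of the form known from relative
smoothness \cite{BBT,LFN,AKL}.

\begin{ex}[Entropic Mirror Descent]\label{ex:emd}
In Theorem~\ref{thm:rate}, let $\Gamma(v)=e^{-\eta v}$, with any $\alpha$ and $\kappa$. Then, for
every $N\geq1$,
\[
\Delta_N\leq\frac{\KL{\mu^\star}{\mu_1}}{\eta N}+\frac{\Delta_1}{N}
\]
(see Appendix~\ref{app:emd}). The derivation in \textup{\cite[Example~3]{DDP}} uses this
inequality with $\Delta_1/(1-\eta)$ in place of $\Delta_1$.
\end{ex}

\section{Conclusion and perspectives}

Expressed in terms of the power mean $r$, assumption \textsf{(A2)} says that the update does not
overshoot. This gives the descent inequality \eqref{eq:descent}, from which both main results of
\cite{DDP} follow. We end with two comments on the scope of the argument.

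\textit{Regularity.} Theorem~\ref{thm:mono} uses only that $G(s)$ is non-increasing and $sG(s)$ is
non-decreasing, which already makes $G$ continuous. It therefore covers non-differentiable updates,
such as $s^{-\eta}$ clipped between two positive constants, for $\eta\in(0,1]$.

\textit{Larger steps.} The learning rates $\eta>1$ obtained in \cite{DDR} for $\alpha<0$ do
overshoot, and lie outside both \textsf{(A2)} and Lemma~\ref{lem:between}. One could look for an
analogue for general $\Gamma$ by asking only that $\mu(A)\geq0$.

\begin{thebibliography}{10}

\bibitem{AKL} P.-C. Aubin-Frankowski, A. Korba and F. L\'eger.
Mirror descent with relative smoothness in measure spaces, with application to Sinkhorn and EM.
\emph{Advances in Neural Information Processing Systems} 35, 2022. arXiv:2206.08873.

\bibitem{BBT} H. H. Bauschke, J. Bolte and M. Teboulle.
A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and
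applications. \emph{Mathematics of Operations Research} 42(2):330--348, 2017.

\bibitem{CLKC} A. Cichocki, H. Lee, Y.-D. Kim and S. Choi.
Non-negative matrix factorization with $\alpha$-divergence.
\emph{Pattern Recognition Letters} 29(9):1433--1440, 2008.

\bibitem{DD} K. Daudel and R. Douc.
Mixture weights optimisation for alpha-divergence variational inference.
\emph{Advances in Neural Information Processing Systems} 34, 2021. arXiv:2106.05114.

\bibitem{DDP} K. Daudel, R. Douc and F. Portier.
Infinite-dimensional gradient-based descent for alpha-divergence minimisation.
\emph{Annals of Statistics} 49(4):2250--2270, 2021. arXiv:2005.10618.

\bibitem{DDR} K. Daudel, R. Douc and F. Roueff.
Monotonic alpha-divergence minimisation for variational inference.
\emph{Journal of Machine Learning Research} 24, 2023. arXiv:2103.05684.

\bibitem{DP} A. R. De Pierro.
On the relation between the ISRA and the EM algorithm for positron emission tomography.
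\emph{IEEE Transactions on Medical Imaging} 12(2):328--333, 1993.

\bibitem{FI} C. F\'evotte and J. Idier.
Algorithms for nonnegative matrix factorization with the $\beta$-divergence.
\emph{Neural Computation} 23(9):2421--2456, 2011. arXiv:1010.1763.

\bibitem{LS} D. D. Lee and H. S. Seung.
Algorithms for non-negative matrix factorization.
\emph{Advances in Neural Information Processing Systems} 13, 2001.

\bibitem{LFN} H. Lu, R. M. Freund and Y. Nesterov.
Relatively smooth convex optimization by first-order methods, and applications.
\emph{SIAM Journal on Optimization} 28(1):333--354, 2018.

\end{thebibliography}

\appendix
\begin{center}\textbf{SUPPLEMENTARY MATERIAL}\end{center}
\section{}

\subsection{Proof of Theorem~\ref{thm:rate}}
\label{app:rate}

Like \cite{DDP}, we combine the convexity of $\Psi$, the two parts of \textsf{(A3)} and a
telescoping sum. The difference is that we expand $\Gamma$ and $\phi$ at the point where $\Gamma$
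equals $Z$, instead of at the mean of the gradient. The estimates then hold for each $\theta$
separately.

\begin{proof}
(i) Since $\Gamma$ is bounded, \eqref{eq:Z} always holds, and Theorem~\ref{thm:mono} applies at
every step.

(ii) Translating $\Gamma$ and $\Dom$, we may take $\kappa=0$. The interval $\Dom$ is bounded,
because $\phi$ is bounded and $\phi'\geq1/L_2$. Use the notation of Section~\ref{sec:mono} with
$\mu=\mu_n$, so that $b$ and $\log g$ are bounded. Set
\[
c=f'(\rho)\;,\qquad m=\frac{1}{L_2L_3Z}\;,\qquad C=LL_2L_3\;,
\]
and note that $Z=\Gamma(c)$ and $g=\Gamma(b)/\Gamma(c)$.

Fix $\theta$. As $-\Gamma'=\Gamma\phi'\geq mZ$, the interval between $1$ and $g$ has length at
least $m|b-c|$. For $t$ in this interval, $tr\in S$ by Lemma~\ref{lem:between}, so
$(tr)^{\alpha-1}\leq L_2$ by \eqref{eq:G}. Also $tZ\geq\inf\Gamma=1/L_3$. Hence
\begin{equation}\label{eq:slope}
0<\frac{\rmd}{\rmd t}f'(tr)=\frac{(tr)^{\alpha-1}}{t}\leq\frac{L_2}{t}\leq\frac1m\;.
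\end{equation}
The integrand of $A$ has constant sign, equals $b-c$ at $t=1$, and has slope at most $1/m$.
Therefore
\[
A\geq\int_0^{m|b-c|}\Big(|b-c|-\frac xm\Big)\rmd x=\frac m2\,(b-c)^2\;.
\]
The smoothness of $\Gamma$ and the concavity of $\phi$ now give, respectively,
\begin{align}
\phi'(c)(b-c)&\leq1-g+\frac{L}{2Z}(b-c)^2\leq1-g+CA\;,\label{eq:one}\\
\phi'(c)(c-b)&\leq\phi(c)-\phi(b)=\log g\;.\label{eq:two}
\end{align}

Next, integrating the tangent inequality
$pf(\mu^\star k/p)\geq pf(u)+(\mu^\star k-\mu k)f'(u)$ over $\Y$ yields
$0\leq\Delta_n\leq\mu(b)-\mu^\star(b)$. Fubini's theorem applies here because
$\mu k\,f'(u)=\alpha pf(u)+\mu k-p$ is $\nu$-integrable, and the tangent inequality then bounds
$\mu^\star k\,f'(u)$ from above by an integrable function.

Integrate \eqref{eq:one} against $\mu$ and \eqref{eq:two} against $\mu^\star$, add, and use
\eqref{eq:descent}:
\[
\frac{\Delta_n}{L_2}\leq\phi'(c)\,[\mu(b)-\mu^\star(b)]
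\leq\mu^\star\Big(\log\frac{\rmd\mu_{n+1}}{\rmd\mu_n}\Big)+C(\Delta_n-\Delta_{n+1})\;.
\]
We may assume $\KL{\mu^\star}{\mu_1}<\infty$. Summing over $n\leq N$ and using (i), we get
\[
\frac{N\Delta_N}{L_2}\leq\KL{\mu^\star}{\mu_1}-\KL{\mu^\star}{\mu_{N+1}}
+C(\Delta_1-\Delta_{N+1})\leq\KL{\mu^\star}{\mu_1}+C\Delta_1\;,
\]
which is \eqref{eq:rate}.

(iii) The first factor of $L_1$ is at most $1$, by \eqref{eq:f} and \eqref{eq:G}. The second equals
$\inf\Gamma\cdot\inf\phi'$, since $-\Gamma'=\Gamma\phi'$ is a product of two positive
non-increasing functions. So $L_1L_2\leq\inf\Gamma$. If $L_1>0$ and $\inf\Gamma\leq1$, then
$L_2\leq1/L_1$ and \eqref{eq:rate} implies \eqref{eq:old}.
\end{proof}

\subsection{Details of Example~\ref{ex:scale}}
\label{app:scale}

Fix $N\geq1$, and let $x>0$, $\eta\in(0,1)$ and $a>0$. Take $\alpha=1$, $\kappa=0$ and
$\T=\Y=\{1,2\}$, with $\nu$ the counting measure. Let $k(\theta,y)$ equal $3/4$ if $y=\theta$ and
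$1/4$ otherwise, and set
\[
p(1)=1\;,\qquad p(2)=e^{-2x/\eta}\;,\qquad
\frac{\mu_1(\{2\})}{\mu_1(\{1\})}=e^{(N-1/2)x}\;,\qquad\Gamma(v)=ae^{-\eta v}\;.
\]
Since $1/4\leq\mu k\leq3/4$ for all $\mu$, we can choose $\Dom$ compact. Then
\textsf{(A1)}--\textsf{(A3)} hold, $\Gamma$ is bounded away from $0$ and $\infty$, $L_1>0$,
$L_2=1/\eta$ and $\Psi(\mu_1)<\infty$. These are the hypotheses of \cite[Theorem~2]{DDP}.

As $\eta\to0$, uniformly in $\mu$,
\[
\eta\,[b_\mu(2)-b_\mu(1)]=x+O(\eta)\;,\qquad\eta\,\Psi(\mu)=\frac x2+x\,\mu(\{2\})+O(\eta)\;.
\]
The derivative of $\Psi$ with respect to $\mu(\{2\})$ is $b_\mu(2)-b_\mu(1)$, so
$\mu^\star=\delta_1$ for small $\eta$. Each step multiplies the ratio of the two weights by
$e^{-x+O(\eta)}$, so this ratio is $e^{x/2+O(\eta)}$ for $\mu_N$. Consequently,
\[
\lim_{\eta\to0}\eta\,\Delta_N=\frac{x}{1+e^{-x/2}}\;,\qquad
\frac{\KL{\mu^\star}{\mu_1}}{N}=\frac{\log(1+e^{(N-1/2)x})}{N}\;.
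\]
As $x\to\infty$, these two quantities are $x+o(1)$ and $x-x/(2N)+o(1)$ respectively. Choosing $x$
large and then $\eta$ small, we obtain $\Delta_N>\KL{\mu^\star}{\mu_1}/(\eta N)$. The iterates do
not depend on $a$, while the right-hand side of \eqref{eq:old} tends to
$\KL{\mu^\star}{\mu_1}/(\eta N)$ as $a\to\infty$. Hence \eqref{eq:old} fails for large $a$.

\subsection{Details of Example~\ref{ex:emd}}
\label{app:emd}

In the notation of Appendix~\ref{app:rate}, we now have $\phi'=\eta=1/L_2$ and
$\eta(b-c)=-\log g$. Using the bound $L_2/t$ in \eqref{eq:slope} instead of $1/m$ gives
\[
\eta A\geq\int_g^1\big[\eta(b-c)+\log t\big]\rmd t=\int_g^1\log\frac tg\,\rmd t=g-1+\eta(b-c)\;.
\]
Thus the outer inequality in \eqref{eq:one} holds with $C=\eta$. The rest of the proof of
Theorem~\ref{thm:rate}(ii) is unchanged and yields
$\eta N\Delta_N\leq\KL{\mu^\star}{\mu_1}+\eta\Delta_1$.

\end{document}
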